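\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\pr}[1]{\langle#1\rangle}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\xa}{\boldsymbol{a}}
\newcommand{\xb}{\boldsymbol{b}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\xy}{\boldsymbol{y}}
\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\jz}{$\{\vee,0\}$}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}

\begin{document}

\title[One-dimensional lifting for congruence lattices]
{A short proof of the one-dimensional lifting theorem for congruence
lattices of lattices}
\author{Claude}
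\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\Conc K$ for the semilattice of compact congruences of a
lattice~$K$. The following theorem is due to T\r uma and Wehrung:
 \begin{quote}
 \em A distributive \jz-semilattice $S$ is a lattice if and only if,
 for every lattice $K$, each \jzh\ $\Conc K\to S$ is induced, up to
 isomorphism, by a lattice homomorphism defined on $K$.
 \end{quote}
We give short, self-contained proofs of both implications. One is a
diagonal argument. The other, obtained originally from Wehrung's theory
of forcing extensions of partial lattices, is reduced to adjoining a
single element to a lattice.
\end{abstract}

\maketitle

\section*{Introduction}

Dilworth's Congruence Lattice Problem was to decide whether each
distributive \jz-semilattice is isomorphic to the semilattice $\Conc L$
of compact congruences of some lattice $L$. The answer is negative in
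general \cite{Wehr07}. It is positive for distributive \emph{lattices}
with zero, by a theorem of E.T. Schmidt \cite{Schm81}, see also
\cite{Pudl85}.

The one-dimensional version of the problem concerns maps. A lattice
homomorphism $f\colon K\to L$ induces a \jzh\
$\Conc f\colon\Conc K\to\Conc L$, which sends the principal congruence
$\Theta(x,y)$ to $\Theta(f(x),f(y))$. A \emph{lifting} of a \jzh\
$\varphi\colon\Conc K\to S$ consists of a lattice $L$, a homomorphism
$f\colon K\to L$, and an isomorphism $\alpha\colon\Conc L\to S$ with
$\varphi=\alpha\circ\Conc f$. Liftings exist when $K$ and $S$ are finite
and $S$ is distributive \cite{GLS96}. F. Wehrung removed the finiteness
assumptions in \cite[Theorem~C]{Wehr03}:

\begin{theorem}\label{T:Pos}
If $S$ is a distributive lattice with zero, then every \jzh\
$\Conc K\to S$, for any lattice $K$, has a lifting.
\end{theorem}

J. T\r uma and F. Wehrung found the converse in
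\cite[Corollary~1.3]{TuWe02}:

\begin{theorem}\label{T:Neg}
If a \jz-semilattice $S$ is not a lattice, then for some Boolean
algebra $B$ there is a \jzh\ $\Conc B\to S$ with no lifting.
\end{theorem}

Together these statements give Theorem~A, the main result of
\cite{TuWe02}. The purpose of this note is to simplify its proof. Neither
of the two theorems above is assumed.

Theorem~\ref{T:Neg} is proved in Section~\ref{S:Diag}, and a reader
willing to quote Theorem~\ref{T:Pos}, as is done in \cite{TuWe02}, needs
nothing else. The general shape of the counterexample, and the way a
lifting is used to decompose it, are taken from \cite{TuWe02}, whose
authors build on work of H. Dobbertin \cite{Dobb86}. The simplification
is to work with subsets of $Q\times Q$, where $Q$ is the set of lower
bounds of two elements that have no meet. The cofinality, the transfinite
recursion, and the ordinal-valued norm of \cite{TuWe02} then disappear,
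and what remains is Cantor's diagonal argument.

Theorem~\ref{T:Pos} is proved in Sections \ref{S:Adj} and~\ref{S:Lift}.
Its original proof occupies most of a paper of more than sixty pages,
which develops Boolean-valued partial lattices, their ideals and filters,
and finiteness conditions that survive amalgamation. We keep Wehrung's
plan: enlarge $K$ by adding intervals and forcing projectivities, and
control each step in the quotients given by the prime ideals of $S$.
Indeed, Lemma~\ref{L:Key} is a special case of
\cite[Theorem~B]{Wehr03}. But we force only one configuration, a diamond,
and we replace the Boolean-valued machinery by a finiteness statement
about ordinary lattices (Lemma~\ref{L:Fin}) followed by compactness. We
have not found this argument in the literature, although its ingredients
are classical. Lemma~\ref{L:Cov} adapts R.A. Dean's use of ideals of a
partial lattice \cite{Dean64}; for lower and upper covers and for freely
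adjoined relative complements, see \cite{GLP70,GrLa05}. Gluing two
ordered sets and then completing is B. J\'onsson's method of
amalgamation \cite{Jons56}. The space of prime ideals is the one of
Priestley duality \cite{Prie70}.

We do not recover the additional properties of $L$ obtained in
\cite{Wehr03}, such as relative complementation. They are not part of
Theorem~A. Nor do we treat the separate example of size $\aleph_1$ in
\cite[Theorem~B]{TuWe02}.

We write $(a]$ for the principal ideal generated by $a$, and $\two$ for
the chain $\{0,1\}$. Apart from Tychonoff's Theorem, we use only the
following textbook facts, see \cite{Grat11}.
\begin{itemize}
\item If $x\leq y\leq z$, then $\Theta(x,z)=\Theta(x,y)\vee\Theta(y,z)$.
If $x\leq y$ are congruent modulo $\beta\vee\gamma$, then they are the
ends of a finite chain each of whose steps is collapsed by $\beta$ or
by $\gamma$.
\item The functor $\Conc$ on lattices preserves finite products and
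direct limits.
\item Distinct elements of a distributive lattice are separated by a
prime ideal.
\item Every poset has an order-embedding into a lattice, its MacNeille
completion, that preserves all existing joins and meets.
\end{itemize}

\section{A diagonal counterexample}\label{S:Diag}

We begin with a homomorphism that cannot be decomposed.

\begin{lemma}\label{L:Diag}
Let $\xa$, $\xb$ be elements of a \jz-semilattice $S$ such that the
ideal $Q=(\xa]\cap(\xb]$ has no largest element, and let $B$ be the
Boolean algebra of all subsets of $Q\times Q$. There is a \jzh\
$\mu\colon B\to S$ with $\mu(1)\leq\xa\vee\xb$ that is not a pointwise
join of finitely many order-preserving maps $\mu_k\colon B\to S$, each
satisfying $\mu_k(1)\leq\xa$ or $\mu_k(1)\leq\xb$.
\end{lemma}

\begin{proof}
Call the sets $R_{\xx}=\{\xx\}\times Q$, for $\xx\in Q$, \emph{rows}.
For $Z\in B$, let $\mu(Z)$ be the join of the following list:
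\begin{itemize}
\item the second coordinates of the members of $Z$;
\item $\xa$, if $Z$ has infinite intersection with some row;
\item $\xb$, if $Z$ meets infinitely many rows.
\end{itemize}
The join exists, because either $Z$ is finite or the list contains one of
the upper bounds $\xa$, $\xb$ of $Q$. The list of $Y\cup Z$ is the union
of the lists of $Y$ and $Z$, so $\mu$ is a \jzh. Clearly
$\mu(1)\leq\xa\vee\xb$. For $\xx\in Q$ and the graph $G$ of any map
$g\colon Q\to Q$, we have
 \[
 \mu(R_{\xx})\leq\xa,\qquad\mu(G)\leq\xb,\qquad
 \mu(R_{\xx}\cap G)=g(\xx).
 \]
Assume that $\mu=\mu_1\vee\dots\vee\mu_n$ is a decomposition as in the
statement. Let $\rho(Z)\in Q$ be the join of those $\mu_k(Z)$ that belong
to $Q$. If $\mu_k(1)\leq\xb$, then $\mu_k(R_{\xx})\in Q$; if
$\mu_k(1)\leq\xa$, then $\mu_k(G)\in Q$. In both cases
$\mu_k(R_{\xx}\cap G)\leq\rho(R_{\xx})\vee\rho(G)$. Joining over $k$
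gives
 \begin{equation}\label{Eq:Diag}
 g(\xx)\leq\rho(R_{\xx})\vee\rho(G).
 \end{equation}
As $Q$ has no largest element, we may choose $g$ so that
$g(\xx)\nleq\rho(R_{\xx})\vee\xx$ for all $\xx\in Q$. Then
\eqref{Eq:Diag} fails for $\xx=\rho(G)$.
\end{proof}

\begin{corollary}\label{C:Neg}
Theorem~\textup{\ref{T:Neg}} holds.
\end{corollary}

\begin{proof}
Pick $\xa$, $\xb\in S$ with no meet, and take $B$ and $\mu$ from
Lemma~\ref{L:Diag}. Since $Z\mapsto\Theta(0,Z)$ is an isomorphism from
$B$ onto $\Conc B$, the rule $\Theta(0,Z)\mapsto\mu(Z)$ defines a \jzh\
$\Conc B\to S$. Assume that $f\colon B\to L$ lifts it, and identify
$\Conc L$ with $S$, so that $\Theta(f(0),f(Z))=\mu(Z)$. As
$\mu(1)\leq\xa\vee\xb$, there is a chain
$f(0)=t_0\leq\dots\leq t_n=f(1)$ with each $\Theta(t_{k-1},t_k)$ below
$\xa$ or below $\xb$. The maps
 \[
 \mu_k(Z)=\Theta\bigl(t_{k-1}\wedge f(Z),\,t_k\wedge f(Z)\bigr)
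 \qquad(1\leq k\leq n)
 \]
are order-preserving, their join is $\mu$, and
$\mu_k(1)=\Theta(t_{k-1},t_k)$. Lemma~\ref{L:Diag} excludes this.
\end{proof}

\section{Adjoining a diamond to a lattice}\label{S:Adj}

In this section $K$ is a lattice, and $p$, $q\in K$ are \emph{either
equal or incomparable}. Put $o=p\wedge q$ and $i=p\vee q$. Let $K[u]$ be
the lattice presented by the generators $K\cup\{u\}$, the join and meet
tables of $K$, and the relations
 \begin{equation}\label{Eq:Rel}
 u\wedge p=u\wedge q=o,\qquad u\vee p=u\vee q=i.
 \end{equation}

\begin{lemma}\label{L:Cov}
The natural map $K\to K[u]$ is an embedding. For each $w\in K[u]$, there
are a largest element of $K$ below $w$ and a least element of $K$ above
$w$, called the \emph{lower} and \emph{upper covers} of $w$.
\end{lemma}

\begin{proof}
If $p=q$, then \eqref{Eq:Rel} says that $u=p$, and $K[u]=K$. So let $p$
and $q$ be incomparable. Let $E$ be the set of all
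$\pr{x,\varepsilon}\in K\times\two$ such that
\begin{itemize}
\item[(E1)] if $x\geq i$, then $\varepsilon=1$;
\item[(E2)] if $\varepsilon=1$, then $x\geq o$;
\item[(E3)] if $\varepsilon=1$ and $x$ lies above $p$ or above $q$, then
$x\geq i$.
\end{itemize}
This set is closed under meets. The componentwise join $\pr{z,\zeta}$ of
two members of $E$ satisfies (E2). If it violates (E1) or (E3), then the
least member of $E$ above it is $\pr{z\vee i,1}$. Thus $E$ is a lattice.

Send $x\in K$ to $\pr{x,1}$ if $x\geq i$, and to $\pr{x,0}$ otherwise.
This is a lattice embedding of $K$ into $E$, and the element $\pr{o,1}$
of $E$ satisfies the relations \eqref{Eq:Rel} imposed on $u$. So the
embedding extends to a homomorphism $\lambda\colon K[u]\to E$ with
$\lambda(u)=\pr{o,1}$. This proves the first assertion.

Define a join-homomorphism $j\colon K\times\two\to K[u]$ by $j(x,0)=x$
and $j(x,1)=x\vee u$. If $\pr{z,\zeta}$ violates (E1) or (E3), then
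$j(z,\zeta)=z\vee i=j(z\vee i,1)$ by \eqref{Eq:Rel}. Hence $j$ also
preserves the joins of $E$. The map $j\lambda$ therefore preserves joins
and order, and it fixes the generators. By induction on terms,
$j\lambda(w)\leq w$ for all $w\in K[u]$.

Let $z$ be the first coordinate of $\lambda(w)$. Then
$z\leq j\lambda(w)\leq w$. If $x\in K$ and $x\leq w$, then
$\lambda(x)\leq\lambda(w)$, so $x\leq z$. Thus $z$ is the lower cover
of $w$. Upper covers exist because the presentation is self-dual.
\end{proof}

From now on we regard $K$ as a sublattice of $K[u]$. Call a congruence
$\theta$ of $K$ \emph{admissible} if $p/\theta$ and $q/\theta$ are equal
or incomparable. For any congruence $\theta$ of $K$, let
$\widehat\theta$ be the congruence of $K[u]$ that it generates, and write
$s\leq_\theta t$ for $s/\widehat\theta\leq t/\widehat\theta$. If $\theta$
is admissible, then a comparison of presentations gives
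$K[u]/\widehat\theta\cong(K/\theta)[u]$. So Lemma~\ref{L:Cov} applies to
this quotient; in particular, $\widehat\theta$ restricts to $\theta$
on~$K$.

The next lemma says that the failure of an inequality depends on only
finitely many elements of $K$.

\begin{lemma}\label{L:Fin}
Let $\theta$ be admissible and let $s$, $t\in K[u]$ with
$s\nleq_\theta t$. There is a finite set $C\subseteq K$ such that
$s\nleq_\psi t$ for every admissible $\psi$ for which $\leq_\psi$ and
$\leq_\theta$ agree on $C$.
\end{lemma}

\begin{proof}
For $w\in K[u]$, choose $w_*$, $w^*\in K$ representing the lower and upper
covers of $w/\widehat\theta$ in $K/\theta$, with $w_*=w^*=w$ if $w\in K$.
Write $s$ and $t$ as terms in the generators. Let $W\subseteq K[u]$
consist of $u$, $o$, $p$, $q$, $i$, and the values of all subterms of
these two terms. Put
 \[
 C=\setm{v_*\wedge w_*}{v,w\in W}\cup\setm{v^*\vee w^*}{v,w\in W}.
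 \]
This finite subset of $K$ contains $w_*$ and $w^*$ for all $w\in W$,
hence it contains $W\cap K$.

Let $\psi$ be as in the statement. The preorders $\leq_\psi$ on $K$ and
$\leq_\theta$ on $W\cup C$ agree on the intersection $C$ of their domains.
Let $\sqsubseteq$ be the transitive closure of their union, a preorder on
$K\cup W$. In a sequence of steps of these two kinds, consecutive steps of
the same kind can be merged, and a step with both ends in $C$ is of both
kinds. It follows that $\sqsubseteq$ induces $\leq_\psi$ on $K$ and
$\leq_\theta$ on $W\cup C$. It also follows that, for $x\in K$ and
$w\in W$, the relation $x\sqsubseteq w$ means that
$x\leq_\psi c\leq_\theta w$ for some $c\in C$. In that case
$c\leq_\theta w_*$, so $c\leq_\psi w_*$. This and the dual argument give
 \begin{equation}\label{Eq:Glue}
 x\sqsubseteq w\iff x\leq_\psi w_*,\qquad
 w\sqsubseteq x\iff w^*\leq_\psi x\qquad(x\in K,\ w\in W).
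 \end{equation}

\begin{claim}
If $x$, $y$, $x\vee y$ all lie in $K$ or all lie in $W$, then $x\vee y$
is a least upper bound of $x$ and $y$ for $\sqsubseteq$. The dual
statement holds for meets.
\end{claim}

\begin{proof}[Proof of Claim]
Only an upper bound $z$ from the other set needs attention; we use
\eqref{Eq:Glue}. If $x$, $y\in K$ and $z\in W$, then
$x\vee y\leq_\psi z_*$. If $x$, $y$, $x\vee y\in W$ and $z\in K$, then
$x\vee y\leq_\theta x^*\vee y^*\leq_\psi z$, with $x^*\vee y^*\in C$.
In both cases $x\vee y\sqsubseteq z$.
\end{proof}

Let $\iota\colon K\cup W\to M$ be the natural map to the MacNeille
completion of the poset associated with $\sqsubseteq$. By the Claim,
$\iota$ is a lattice homomorphism on $K$, and $\iota(u)$ satisfies
\eqref{Eq:Rel}. So some homomorphism $h\colon K[u]\to M$ agrees with
$\iota$ on $K\cup\{u\}$. By the Claim and induction on subterms,
$h(s)=\iota(s)$ and $h(t)=\iota(t)$. Since $s\nleq_\theta t$, we get
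$h(s)\nleq h(t)$. The kernel of $h$ contains $\psi$, hence
$\widehat\psi$. Therefore $s\nleq_\psi t$.
\end{proof}

\section{Liftings over a distributive lattice}\label{S:Lift}

Fix a distributive lattice $D$ with zero. The following terminology is
adapted from \cite{Wehr03}.

\begin{definition}
A \emph{measured lattice} is a lattice $K$ together with a \jzh\
$\varphi_K\colon\Conc K\to D$. We put $d(x,y)=\varphi_K\Theta(x,y)$. A
\emph{morphism} of measured lattices is a lattice homomorphism
$f\colon K\to L$ with $\varphi_L\circ\Conc f=\varphi_K$, that is, one that
preserves $d$.
\end{definition}

Each ideal $P$ of $D$ determines a congruence
$\theta_P=\setm{\pr{x,y}}{d(x,y)\in P}$ of a measured lattice $K$. A
compact congruence $\gamma$ is contained in $\theta_P$ exactly when
$\varphi_K(\gamma)\in P$.

\begin{lemma}\label{L:Key}
Let $p$, $q$ be elements of a measured lattice $K$, put $o=p\wedge q$,
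and assume that $d(o,p)=d(o,q)$. Then there is a morphism
$f\colon K\to K'$ such that $\Theta(f(o),f(p))=\Theta(f(o),f(q))$.
\end{lemma}

\begin{proof}
By assumption, $p$ and $q$ are equal or incomparable modulo each
$\theta_P$. Two compact congruences with the same image in
$\Conc(K/\theta_{\{0\}})$ become equal when joined with some compact
$\gamma\subseteq\theta_{\{0\}}$, so $\varphi_K$ factors through
$\Conc(K/\theta_{\{0\}})$. Replacing $K$ by this quotient, we may assume
that $p$ and $q$ are equal or incomparable in $K$. Then
Section~\ref{S:Adj} applies, and every $\theta_P$ is admissible. In
$K'=K[u]$ we have $\Theta(o,p)=\Theta(u,i)=\Theta(o,q)$ by
\eqref{Eq:Rel}. It remains to extend $\varphi_K$ to $K'$.

Let $X$ consist of $D$ and the prime ideals of $D$. It is a closed subset
of the product space $\two^D$, so it is compact. The clopen sets
$X_{\xx}=\setm{P\in X}{\xx\in P}$, for $\xx\in D$, are pairwise distinct
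and satisfy
 \[
 X_0=X,\qquad X_{\xx\vee\xy}=X_{\xx}\cap X_{\xy},\qquad
 X_{\xx\wedge\xy}=X_{\xx}\cup X_{\xy}.
 \]
For $\beta\in\Conc K'$, put
$U(\beta)=\setm{P\in X}{\beta\subseteq\widehat{\theta_P}}$. This set
contains $D$, because $\widehat{\theta_D}$ collapses all the generators
of $K'$ to a point.

\emph{The set $U(\beta)$ is closed.} Let $P\notin U(\beta)$. Pick
$\pr{s,t}\in\beta$ with $s\nleq_{\theta_P}t$, and take $C$ from
Lemma~\ref{L:Fin}. For $P'\in X$, the restriction of $\leq_{\theta_{P'}}$
to $C$ depends only on which of the finitely many elements
$d(x\wedge y,x)$, for $x$, $y\in C$, belong to $P'$. So it is constant
on a neighborhood of $P$. By Lemma~\ref{L:Fin}, this neighborhood misses
$U(\beta)$.

\emph{The set $U(\beta)$ is a union of sets $X_{\xx}$.} Let
$P\in U(\beta)$. Since $\beta$ is compact, $\beta\subseteq\widehat\gamma$
for some compact $\gamma\subseteq\theta_P$. Then
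$P\in X_{\varphi_K(\gamma)}\subseteq U(\beta)$.

By compactness, there are $n\geq1$ and $\xx_1,\dots,\xx_n\in D$ with
 \[
 U(\beta)=X_{\xx_1}\cup\dots\cup X_{\xx_n}
 =X_{\xx_1\wedge\dots\wedge\xx_n}.
 \]
So we may define $\varphi_{K'}(\beta)\in D$ by
$U(\beta)=X_{\varphi_{K'}(\beta)}$. Since $U(0)=X$ and
$U(\beta\vee\beta')=U(\beta)\cap U(\beta')$, this is a \jzh. Finally,
$\widehat{\theta_P}$ restricts to $\theta_P$, so
$U(\widehat\gamma)=X_{\varphi_K(\gamma)}$ for all $\gamma\in\Conc K$.
Thus the inclusion of $K$ in $K'$ is a morphism.
\end{proof}

\begin{corollary}\label{C:Steps}
Let $K$ be a measured lattice.
\begin{itemize}
\item[\textup{(a)}] For $x\in K$ and $\xx\in D$, there are a morphism
$f\colon K\to K'$ and an element $y\geq f(x)$ of $K'$ with
$d(f(x),y)=\xx$.
\item[\textup{(b)}] For $a\leq b$ and $c\leq e$ in $K$ with
$d(a,b)=d(c,e)$, there is a morphism $f\colon K\to K'$ with
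$\Theta(f(a),f(b))=\Theta(f(c),f(e))$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (b), put $\xx=d(a,b)$. In both cases, measure $K\times\two$ by
sending $\beta\times0$ to $\varphi_K(\beta)$ and $\beta\times1$ to
$\varphi_K(\beta)\vee\xx$. Then $z\mapsto\pr{z,0}$ is a morphism. The
congruence $\gamma=\Theta(\pr{z,0},\pr{z,1})$ does not depend on
$z\in K$, and its value is $\xx$. This proves (a).

For (b), apply Lemma~\ref{L:Key} to $p=\pr{b,0}$ and $q=\pr{a,1}$, whose
meet is $\pr{a,0}$. This makes the images of $\Theta(a,b)$ and $\gamma$
equal. A second application, to the images of $\pr{e,0}$ and $\pr{c,1}$,
does the same for $\Theta(c,e)$ and $\gamma$.
\end{proof}

\begin{theoremA}[T\r uma and Wehrung]
For a distributive \jz-semilattice $S$, these two conditions are
equivalent:
\begin{itemize}
\item[\textup{(i)}] Every \jzh\ $\varphi\colon\Conc K\to S$, with $K$ an
arbitrary lattice, has a lifting.
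\item[\textup{(ii)}] $S$ is a lattice.
\end{itemize}
\end{theoremA}

\begin{proof}
Corollary~\ref{C:Neg} gives (i)$\Rightarrow$(ii).

Assume (ii). Then $D=S$ is a distributive lattice with zero, and
$\varphi$ makes $K_0=K$ a measured lattice. Since $\Conc$ preserves direct
limits, a direct limit of measured lattices is measured. Given $K_n$,
well-order all instances of Corollary~\ref{C:Steps}(a),(b) with data in
$K_n$, and carry them out one after another on the images of the data,
taking direct limits at limit stages. Morphisms preserve both the
hypotheses and the conclusions of these instances. So we obtain one
morphism $K_n\to K_{n+1}$ that solves them all.

Let $L$ be the direct limit of the $K_n$, and let $f\colon K\to L$ be the
resulting morphism. Any instance in $L$ is the image of an instance in
some $K_n$. Hence:
\begin{itemize}
\item[(A)] for all $x\in L$ and $\xx\in S$, some $y\geq x$ in $L$
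satisfies $d(x,y)=\xx$;
\item[(B)] if $a\leq b$ and $c\leq e$ in $L$ satisfy $d(a,b)=d(c,e)$, then
$\Theta(a,b)=\Theta(c,e)$.
\end{itemize}
Given $a\leq b$ and $c\leq e$ in $L$, use (A) to find $y\geq b$ with
$d(b,y)=d(c,e)$. By (B),
 \[
 \Theta(a,b)\vee\Theta(c,e)=\Theta(a,b)\vee\Theta(b,y)=\Theta(a,y).
 \]
So every compact congruence of $L$ is principal. Now $\varphi_L$ is
one-to-one by (B) and onto by (A). It is therefore an isomorphism, and
$\varphi=\varphi_L\circ\Conc f$.
\end{proof}

Taking for $K$ the one-element lattice, we also obtain Schmidt's theorem
\cite{Schm81}.

\section{Open problems}

We close with two questions that these methods do not decide. The Boolean
algebra in Lemma~\ref{L:Diag} is always uncountable, so it says nothing
about the first one, which is Problem~3 of \cite{TuWe02}.

\begin{problem}
Is there a \jzh\ $\Conc K\to S$ without a lifting, for which the lattice
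$K$ and the distributive semilattice $S$ are both countable?
\end{problem}

P. Pudl\'ak \cite{Pudl85} represents each distributive lattice with zero
by a direct limit of finite lattices. The free extensions of
Section~\ref{S:Adj} give no such control.

\begin{problem}
If $K$ is locally finite, can the lifting in Theorem~\ref{T:Pos} be chosen
with $L$ locally finite?
\end{problem}

\end{document}
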